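\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{extthm}{Theorem}
\renewcommand{\theextthm}{\Alph{extthm}}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\D}{\overline{\mathbb{D}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The Hole Probability for\\ Arbitrary Gaussian Taylor Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let
\[
f(z)=\sum_{n=0}^{\infty}\phi_n a_n z^n,
\]
where the $\phi_n$ are independent standard complex Gaussians and the $a_n\ge0$ are arbitrary, with $a_0>0$. The radius of convergence may be finite or infinite. Write $P_H(r)$ for the probability that $f$ does not vanish in $\{|z|\le r\}$, and $P_K(r)$ for the probability that $|f-f(0)|<K|f(0)|$ throughout this disk. We prove that for each $\eps>0$ there is a constant $K$, depending only on $\eps$, such that
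\[
P_1(r)\le P_H(r)\le P_K(r)^{1-\eps}.
\]
This determines $\log P_H(r)$ up to an absolute factor for every series and every radius. It gives the exact leading term whenever $\log P_K\sim\log P_1$ for all fixed $K$. We also show that the hole probability is monotone in the coefficients $a_n$ and log-concave in their logarithms.
\end{abstract}

\maketitle

\section{Introduction}

Let
\begin{equation}\label{eq:f}
f(z)=\sum_{n=0}^{\infty}\phi_n a_n z^n
\end{equation}
be a Gaussian Taylor series. Here the $\phi_n$ are independent standard complex Gaussian variables, $a_0>0$, $a_n\ge0$, and $\sum a_nz^n$ has radius of convergence $R\in(0,\infty]$. For $0<r<R$, the hole probability $P_H(r)$ is the probability that $f$ has no zeros in $\{|z|\le r\}$. We put $p_H(r)=-\log P_H(r)$ and
\[
b_n=\frac{a_nr^n}{a_0},\qquad S(r)=2\sum_{n\ge1}\log^+b_n .
\]

For $a_n=1/\sqrt{n!}$, Sodin and Tsirelson \cite{ST} found the order of $p_H(r)$, and Nishry \cite{N1} found its leading term. Nishry then proved that $p_H(r)\sim S(r)$ outside a set of radii of finite logarithmic measure, first for entire functions with log-concave coefficients \cite{N2}, and later for all entire functions \cite{N3}. In that generality the exceptional set cannot be removed \cite[Section 17]{N4}.

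When $R$ is finite, $S(r)$ need not be the right quantity at any radius. For $a_n\equiv1$ it vanishes, while Peres and Vir\'ag \cite{PV} showed that $p_H(r)\sim\pi^2/(12(1-r))$. Buckley, Nishry, Peled and Sodin \cite{BNPS} treated coefficients with power-law behavior and found three different regimes. They named the case of arbitrary coefficients as the ultimate goal \cite[Section 1.3.3]{BNPS}.

We show that a single law governs all these cases. Let
\[
V(r)=\max_{|z|\le r}|f(z)-f(0)|,
\]
and for $K\ge1$ define
\begin{equation}\label{eq:PK}
P_K(r)=\bbp\bigl(V(r)<K|f(0)|\bigr)=\Ex\exp\Bigl(-\frac{V(r)^2}{K^2a_0^2}\Bigr),
\qquad p_K(r)=-\log P_K(r).
\end{equation}
Thus $P_1(r)$ is the probability that the constant term dominates the rest of the series, and clearly $P_H\ge P_1$. This is the source of the lower bounds for $P_H$ in \cite{N2,BNPS}. Our main result is a converse.

\begin{thm}\label{thm:main}
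For every $\eps\in(0,1)$ there is a constant $K$, depending only on $\eps$, such that for every series \eqref{eq:f} and every $0<r<R$,
\[
(1-\eps)\,p_K(r)\le p_H(r)\le p_1(r).
\]
In particular:
\begin{enumerate}
\item[(i)] there is an absolute constant $c>0$ such that $c\,p_1(r)\le p_H(r)\le p_1(r)$;
\item[(ii)] $p_H\sim p_1$ along any family of series and radii on which $p_K\sim p_1$ for each fixed $K$.
\end{enumerate}
\end{thm}

No regularity is assumed, and there is no exceptional set or additive error. The quantity $p_K$ does not involve zeros at all. It depends only on the maximum of a stationary Gaussian process on the circle.

The method also allows us to compare different series.

\begin{thm}\label{thm:comp}
The function $p_H(r)$ is non-decreasing in each of the ratios $a_n/a_0$, $n\ge1$. It is a convex function of the sequence $(\log a_n)_{n\ge0}$, and in particular a convex function of $\log r$.
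\end{thm}

We give two explicit consequences of Theorem \ref{thm:main}. Let $N(r)$ be the least positive integer $N$ such that $b_n\le2^{1-n/N}$ for all $n\ge N$.

\begin{thm}\label{thm:S}
For every series \eqref{eq:f}, every $0<r<R$ and every $\eps\in(0,1)$,
\[
(1-\eps)S(r)-C_\eps N(r)\le p_H(r)\le S(r)+CN(r).
\]
In particular, suppose that $R=1$ and that the $a_n$ are positive and unbounded. If they are log-concave, then $p_H(r)\sim S(r)$ as $r\to1$. If they are regularly varying and tend to infinity, then
\[
p_H(r)\sim\frac{1}{1-r}\,\log^2a_{\lfloor1/(1-r)\rfloor},\qquad r\to1 .
\]
\end{thm}

For log-concave coefficients in the disk, Skaskiv and Kuryliak obtained $p_H\sim S$ for functions of very fast growth and outside an exceptional set (see \cite[Section 1.2.3]{BNPS}). The last formula contains \cite[Theorem 1(iii)]{BNPS}. It also answers the question about slowly varying $a_n$ in \cite[Section 1.3.3]{BNPS} when $a_n\to\infty$.

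Lacunary series obey a different formula. Put
\[
T(r)=\max_{\lambda\ge0}\Bigl(2\sum_{n\ge1}\log(1+\lambda b_n)-\lambda^2\Bigr),
\]
and let $\lambda(r)$ be the point where the maximum is attained.

\begin{thm}\label{thm:lac}
Suppose that the indices $n_1<n_2<\cdots$ of the non-zero $a_n$, $n\ge1$, satisfy $n_{k+1}\ge\theta n_k$ with $\theta>1$. Then $c_\theta T(r)\le p_H(r)\le2T(r)$ for all $0<r<R$. Moreover, $p_H(r)\sim T(r)$ whenever $\lambda(r)^2=o(T(r))$.
\end{thm}

For example, $f(z)=\phi_0+\sum_k\phi_{2^k}z^{2^k}$ has $S(r)\equiv0$, while
\begin{equation}\label{eq:example}
p_H(r)\sim\frac1{\log2}\,\log\frac1{1-r}\,\log\log\frac1{1-r},\qquad r\to1.
\end{equation}

\begin{rem*}
When $p_K/p_1$ does not tend to $1$, Theorem \ref{thm:main} gives the order of $p_H$ but not the leading constant. Our value of $K$ is very large, and we do not know whether one can take $\eps=0$.
\end{rem*}

The upper bounds for $P_H$ in \cite{N2,BNPS} start from the mean value property of $\log|f|$. We use instead that the hole event is a pseudoconvex set in the space of coefficients, and we apply Berndtsson's theorem on Bergman kernels \cite{Ber}. Deforming a domain along the sublevel sets of a plurisubharmonic function is an idea taken from B{\l}ocki and Zwonek \cite{BZ} and from Berndtsson and Lempert \cite{BL}. The convexity in Theorem \ref{thm:comp} is an analogue, for a non-convex set, of results on symmetric convex sets in \cite{Cor,CFM}.

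\section{Preliminaries}

\subsection{Notation}

The letters $c,C$ stand for positive absolute constants, and subscripts indicate dependence on parameters. We write $\D$ for the closed unit disk and $\|\cdot\|$ for the maximum of the modulus on $\D$. Replacing $f(z)$ by $f(rz)/a_0$, we may assume that
\[
f=\phi_0+g,\qquad g(z)=\sum_{n\ge1}\phi_nb_nz^n,\qquad\sum b_n<\infty,
\]
and that the disk in question is $\D$. We exclude the trivial case $g\equiv0$.

Given $g$, the curve $g(\partial\D)$ has zero area, so almost surely $f$ has no zeros on the unit circle. By Rouch\'e's theorem, $P_H$ is therefore continuous under approximation of $(b_n)$ in $\ell^1$. The same is true of $P_K$, by \eqref{eq:PK}. Hence it is enough to prove the inequalities of Theorems \ref{thm:main} and \ref{thm:comp} for polynomials.

Let $\gamma$ be the measure on $\bbc^d$ with density $\pi^{-d}e^{-|\xi|^2}$. A \emph{Gaussian polynomial} is
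\[
g_\xi(z)=\sum_{j=1}^d\xi_j\,b_{n_j}z^{n_j},\qquad1\le n_1<\dots<n_d,\quad b_{n_j}>0,
\]
where $\xi$ has law $\gamma$. Its \emph{small ball function} is
\[
\beta(u)=-\log\bbp(\|g\|<u).
\]
This function is continuous and decreases to $0$ as $u\to\infty$.

\subsection{Results from several complex variables}

We need the following case of \cite[Theorem 1.1]{Ber}.

\begin{extthm}\label{thm:ber}
Let $\Omega\subset\bbc^k\times\bbc^d$ be a pseudoconvex domain with fibers $\Omega_\tau=\{\xi:(\tau,\xi)\in\Omega\}$. Let $\mathcal K_\tau$ be the Bergman kernel of the space of holomorphic functions in $L^2(\Omega_\tau,\gamma)$. Then $\log\mathcal K_\tau(\xi,\xi)$ is plurisubharmonic in $\Omega$, or identically $-\infty$.
\end{extthm}

Fix positive integers $n_1,\dots,n_d$, not necessarily distinct, and put
\[
\zeta\cdot\xi=(\zeta^{n_1}\xi_1,\dots,\zeta^{n_d}\xi_d).
\]
For a Gaussian polynomial this means $g_{\zeta\cdot\xi}(z)=g_\xi(\zeta z)$. We call a non-empty open set \emph{admissible} if, together with $\xi$, it contains $\zeta\cdot\xi$ for all $|\zeta|\le1$.

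\begin{lem}\label{lem:convex}
Let $\Omega\subset\bbc^k\times\bbc^d$ be open and pseudoconvex. Suppose that $\Omega_\tau$ is admissible for each $\tau\in\bbc^k$, and that $\gamma(\Omega_\tau)$ depends only on $\Re\tau$. Then $-\log\gamma(\Omega_\tau)$ is convex on $\bbr^k$.
\end{lem}

\begin{proof}
The set $\Omega$ is connected, since every point can be joined to $\bbc^k\times\{0\}$ within its fiber. If $u\in L^2(\Omega_\tau,\gamma)$ is holomorphic, then $u(0)$ is the mean of $u(\zeta\cdot\xi)$ over $|\zeta|=1$. Integrating in $\xi$ gives
\[
u(0)\,\gamma(\Omega_\tau)=\int_{\Omega_\tau}u\,d\gamma .
\]
Thus $\mathcal K_\tau(0,0)=1/\gamma(\Omega_\tau)$. By Theorem \ref{thm:ber}, $-\log\gamma(\Omega_\tau)$ is plurisubharmonic. As it depends only on $\Re\tau$, it is convex.
\end{proof}

We will use this lemma together with two elementary facts. First, a convex function on $\bbr$ that is bounded above near $-\infty$ is non-decreasing. Second, if $G(x,z)$ is entire, then the set
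\[
\{x:\ G(x,z)\ne0\text{ for all }z\in\D\}
\]
is open and pseudoconvex. Indeed, $\max_{z\in\D}\log(1/|G(x,z)|)$ is plurisubharmonic on this set and tends to $+\infty$ at each boundary point.

\subsection{Gaussian measures}

The next two theorems are due to Talagrand \cite{Tal} and to Caffarelli \cite{Caf}. We state them in our normalization.

\begin{extthm}\label{thm:tal}
Let $X$ have law $\gamma$ and let $v>0$. If the law of $W$ has relative entropy $H$ with respect to the law of $vX$, then there is a coupling with $\Ex|W-vX|^2\le v^2H$.
\end{extthm}

\begin{extthm}\label{thm:caf}
Let $B\subset\bbc^d$ be convex and open. The unique gradient of a convex function that maps $\gamma$ to $\gamma(\,\cdot\mid B)$ is $1$-Lipschitz.
\end{extthm}

\begin{lem}\label{lem:coupling}
Let $g$ be a Gaussian polynomial, and let $K>0$ and $u\ge eK$. Put $B_u=\{\xi:\|g_\xi\|<u\}$. There is a coupling of $X$, with law $\gamma$, and $Y$, with law $\gamma(\,\cdot\mid B_u)$, such that
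\[
\Ex(X-Y)=0,\qquad\Ex|X-Y|^2\le\tfrac12\beta(K).
\]
\end{lem}

\begin{proof}
Take $Y=\Theta(X)$, where $\Theta$ is the map of Theorem \ref{thm:caf}. By uniqueness $\Theta$ is odd, so $\Ex(X-Y)=0$ and $\Theta(0)=0$. A $1$-Lipschitz gradient of a convex function that fixes the origin satisfies $|\Theta(x)|^2\le\Re\langle\Theta(x),x\rangle$. Therefore
\[
\Ex|X-Y|^2\le\Ex|X|^2-\Ex|Y|^2=d-\Ex|Y|^2 .
\]
Differentiating $\gamma(B_u)=u^{2d}\pi^{-d}\int_{B_1}e^{-u^2|\xi|^2}d\xi$, we see that the right-hand side equals $-\frac12u\beta'(u)$. Lemma \ref{lem:convex}, applied to $\{(\tau,\xi):\|g_{e^\tau\xi}\|<1\}$, shows that $\beta$ is convex in $\log u$. Hence
\[
-u\beta'(u)\le\beta(u/e)-\beta(u)\le\beta(K).\qedhere
\]
\end{proof}

\section{Upper Bound for $p_H(r)$}

If $\|g\|<|\phi_0|$, then $f$ has no zeros in $\D$. So $p_H\le p_1$, and it remains to estimate $p_1=-\log\Ex e^{-\|g\|^2}$.

\begin{prop}\label{prop:upper}
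For every series \eqref{eq:f} and every $0<r<R$,
\[
p_1(r)\le S(r)+CN(r),\qquad p_1(r)\le T(r)+\lambda(r)^2\le2T(r).
\]
\end{prop}

\begin{proof}
Let $\tilde g$ be the series with coefficients $\min(b_n,1)$ in place of $b_n$. When $b_n>1$, the density of $b_n\phi_n$ is at least $b_n^{-2}$ times the density of $\phi_n$. Thus
\[
P_1\ge e^{-S}\,\Ex e^{-\|\tilde g\|^2}.
\]

We cut $\tilde g$ into blocks, as in \cite{BNPS}. With $N=N(r)$, write $\tilde g=\sum_{j\ge0}z^{jN}Q_j$, where $\deg Q_j<N$. The $Q_j$ are independent, and $\Ex|Q_j(z)|^2\le4^{1-j}N$ for $|z|=1$. By Bernstein's inequality, $\|Q_j\|$ is at most twice the maximum of $|Q_j|$ over the roots of unity of order $7N$.

\v{S}id\'ak's inequality \cite{Sid} says that $\bbp(|x_i|\le t_i\text{ for all }i)\ge\prod\bbp(|x_i|\le t_i)$ for a centered real Gaussian vector $(x_i)$. So the real and imaginary parts of $Q_j$ at these roots are all at most $(j+1)2^{1-j}\sqrt N$ in absolute value, with probability at least $(1-e^{-(j+1)^2})^{14N}$. Multiplying over $j$, we obtain
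\[
\bbp\bigl(\|\tilde g\|\le C\sqrt N\bigr)\ge e^{-CN},
\]
and the first bound follows.

For the second bound, note that $\lambda=\lambda(r)$ satisfies $\sum b_n/(1+\lambda b_n)=\lambda$. By the Cauchy--Schwarz inequality,
\[
\|g\|^2\le\Bigl(\sum b_n|\phi_n|\Bigr)^2\le\sum\lambda b_n(1+\lambda b_n)|\phi_n|^2 .
\]
Since $\Ex e^{-x|\phi_n|^2}=1/(1+x)$, we get
\[
p_1\le2\sum\log(1+\lambda b_n)=T+\lambda^2 .
\]
Finally, $\lambda^2=\sum\frac{\lambda b_n}{1+\lambda b_n}\le\sum\log(1+\lambda b_n)=\frac12(T+\lambda^2)$, so $\lambda^2\le T$.
\end{proof}

\section{Lower Bound for $p_H(r)$}

This section is devoted to the following statement.

\begin{prop}\label{prop:lower}
For every $\eps\in(0,1)$ there is $K=K(\eps)$ such that every Gaussian polynomial $g$ satisfies
\[
\bbp\bigl(1+g\ne0\text{ in }\D\bigr)\le\bbp\bigl(\|g\|<K\bigr)^{1-\eps}.
\]
\end{prop}

The idea is easiest to see at a single scale. Suppose that $\|g\|<L$ and that $1+g$ has no zeros, and put $\alpha=1/\log L$. Then $((1+g)^\alpha-1)/\alpha$ depends holomorphically on the coefficients of $g$, agrees with $g$ to first order, and has norm at most $C\log L$. A deformation argument converts this into the bound $\bbp(\|g\|\le C\log L)$ for the probability of the event.

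Since $g$ is arbitrary, no fixed $L$ will do, and we must work at many scales at once. In Section \ref{sec:aux} we construct functions that replace $((1+g)^\alpha-1)/\alpha$ for a sum of polynomials of very different sizes. In Section \ref{sec:schwarz} we carry out the deformation. In Section \ref{sec:cond} we prove a lemma that lets us replace $g$ by such a sum at a small cost.

\subsection{Auxiliary functions}\label{sec:aux}

Fix an integer $\kappa\ge7$ and an integer $s_0$ that is sufficiently large in terms of $\kappa$. For $k\ge1$ put
\begin{equation}\label{eq:scales}
s_k=s_{k-1}^{\kappa},\qquad L_k=\exp(s_k),\qquad\rho_k=\exp(s_{k-1}^6).
\end{equation}
We assign to the complex variable $y_k$ the \emph{weight} $m_k$, where
\[
m_1=1,\qquad m_{k+1}=(2s_k^2+1)s_k^2 .
\]
The weight of a monomial is the sum of the weights of its factors. Note that $2s_k^4\le m_{k+1}\le3s_k^4$ and $m_{k+1}\ge2m_k$.

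Let $h_0=1$, $h_k=1+y_1+\dots+y_k$ and $\Lambda_k=2L_k$. On the polydisk $\{|y_i|\le L_i\}$ we have $|h_k|\le\Lambda_k\le e^{2s_k}$. Denote by $\A_k$ the class of finite expressions
\[
F=\sum_sQ_s(y_1,\dots,y_k)\,h_k^{\,s},
\]
where the exponents $s\ge0$ are real and the $Q_s$ are polynomials. The \emph{size} of such an expression is
\[
[F]=\sum_s\Lambda_k^{\,s}\max_{|y_i|\le L_i}|Q_s| .
\]
It satisfies $[FG]\le[F][G]$. Using the principal branch of $h_k^s$, we expand $F$ in a Taylor series at $y=0$. Statements about weights always refer to this series.

The next lemma replaces the fractional powers of $h_k$ by very small powers of $h_{k+1}$. It is a variant of the classical Hermite--Pad\'e approximation of the logarithm (see \cite{Mah}).

\begin{lem}\label{lem:extend}
Let $k\ge1$, $n=s_k^2$ and $F\in\A_k$. There is $\tilde F\in\A_{k+1}$ such that $[\tilde F]\le\exp(5s_k^3)[F]$ and all terms of $\tilde F-h_k^nF$ have weight at least $m_{k+1}$.
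\end{lem}

\begin{proof}
Put $\alpha=1/s_{k+1}$, so that $\alpha n\le1/(2n)$. Consider the $m_{k+1}$ nodes
\[
i+\alpha j,\qquad0\le i\le2n,\quad0\le j<n .
\]
For $\sigma\in[0,1)$, the coefficients of Lagrange interpolation at the point $n+\sigma$ are
\[
c_{ij}(\sigma)=\prod_{(i',j')\ne(i,j)}\frac{n+\sigma-i'-\alpha j'}{i-i'+\alpha(j-j')} .
\]
Each factor in the numerator has modulus at most $|n-i'|+1$, so the numerator has modulus at most $((n+1)!)^{2n}$. In the denominator, the factors with $i'=i$ contribute at least $\alpha^n$ in modulus. For each $j'$, the factors with $i'\ne i$ contribute at least
\[
i!\,(2n-i)!\Bigl(1-\frac1{2n}\Bigr)^{2n}\ge\frac{(n!)^2}4 .
\]
Hence $|c_{ij}(\sigma)|\le(4(n+1)^2/\alpha)^n$.

The binomial coefficient $\binom xl$ is a polynomial of degree $l$ in $x$, so the interpolation reproduces it exactly for $l<m_{k+1}$. It follows that
\[
\sum_{i,j}c_{ij}(\sigma)h_k^{i+\alpha j}-h_k^{n+\sigma}
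\]
is divisible by $(h_k-1)^{m_{k+1}}$. Also, $h_{k+1}^{\alpha j}-h_k^{\alpha j}$ is divisible by $y_{k+1}$. Thus all terms of
\[
\sum_{i,j}c_{ij}(\sigma)\,h_k^{\,i}\,h_{k+1}^{\alpha j}-h_k^{n+\sigma}
\]
have weight at least $m_{k+1}$.

We obtain $\tilde F$ from $F$ by replacing each power $h_k^s$ with
\[
\sum_{i,j}c_{ij}(s-\lfloor s\rfloor)\,h_k^{\lfloor s\rfloor+i}\,h_{k+1}^{\alpha j},
\]
where the integer powers of $h_k$ are now regarded as polynomials. The statement about weights follows. Since $\Lambda_{k+1}^{\alpha j}\le e^{2n}$, the size is multiplied by at most
\[
m_{k+1}\bigl(4(n+1)^2s_{k+1}\bigr)^n\Lambda_k^{2n}e^{2n}\le\exp\bigl(4s_k^3+C\kappa s_k^2\log s_k\bigr)\le\exp(5s_k^3).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:aux}
For all $1\le j\le\ell$ there are an integer $\nu_j\ge1$ and $F_j\in\A_\ell$ such that $[F_j]<\rho_j^{\nu_j}$ and
\[
F_j=y_j^{\nu_j}+\text{terms of weight larger than }\nu_jm_j .
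\]
\end{lem}

\begin{proof}
Fix $j$. For $k=j,\dots,\ell$ we construct $F\in\A_k$, an integer $\nu\ge1$ and a number $A_k$ such that
\begin{equation}\label{eq:ind}
F=y_j^\nu+\text{terms of weight larger than }\nu m_j,\qquad\nu m_j\le m_k,\qquad[F]\le A_k^\nu .
\end{equation}

For $k=j$, let $\Pi$ be the Taylor polynomial of degree $m_j$ of the function $\chi(u)=s_j((1+u)^{1/s_j}-1)$. Set
\[
F=\chi(h_j-1)-\Pi(h_{j-1}-1).
\]
The difference $\chi(h_j-1)-\chi(h_{j-1}-1)$ equals $y_j$ plus terms of larger weight. The difference $(\chi-\Pi)(h_{j-1}-1)$ has only terms of weight larger than $m_j$. The coefficients of $\Pi$ have modulus at most $1$, and $\Lambda_j^{1/s_j}\le e^2$. So \eqref{eq:ind} holds with $\nu=1$ and
\[
A_j=9s_j+m_j\exp(2s_{j-1}m_j).
\]

Now suppose that \eqref{eq:ind} holds for some $k<\ell$. Let $\nu'$ be the largest multiple of $\nu$ with $\nu'm_j<m_{k+1}$. Then
\[
\nu'm_j\ge m_{k+1}-m_k\ge s_k^4 .
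\]
Apply Lemma \ref{lem:extend} to $F^{\nu'/\nu}$. The resulting element of $\A_{k+1}$ equals $y_j^{\nu'}$ plus terms of weight larger than $\nu'm_j$. Its size is at most
\[
\exp(5s_k^3)A_k^{\nu'}\le\bigl(A_k\exp(5m_j/s_k)\bigr)^{\nu'}.
\]
This is \eqref{eq:ind} for $k+1$, with $A_{k+1}=A_k\exp(5m_j/s_k)$.

Since $\sum_k5/s_k\le1$ and $m_j\le3s_{j-1}^4$, we arrive at
\[
A_\ell\le e^{m_j}A_j\le\exp(Cs_{j-1}^5)<\rho_j .\qedhere
\]
\end{proof}

\subsection{A Schwarz lemma for probabilities}\label{sec:schwarz}

\begin{lem}\label{lem:schwarz}
Let $g_1,\dots,g_\ell$ be independent Gaussian polynomials, and let $L_k,\rho_k$ be given by \eqref{eq:scales}. Then
\[
\bbp\Bigl(\|g_k\|<L_k\text{ for all }k,\ \text{ and }\ 1+\sum_{k=1}^\ell g_k\ne0\text{ in }\D\Bigr)\le\prod_{k=1}^\ell\bbp(\|g_k\|\le\rho_k).
\]
\end{lem}

\begin{proof}
Let $\xi$ be the vector of all the Gaussian variables in $g_1,\dots,g_\ell$. Let $U$ be the set of those $\xi$ for which the event on the left occurs. This set is open and pseudoconvex. It is admissible for the action that replaces every $g_k(z)$ by $g_k(\zeta z)$.

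For $\xi\in U$, the function $1+\sum g_k$ has a unique continuous logarithm on $\D$ that vanishes at $z=0$. We use it to define the powers $h_\ell^s$, and put
\[
G_j(\xi,z)=F_j\bigl(g_1(z),\dots,g_\ell(z)\bigr),
\]
with $F_j$ as in Lemma \ref{lem:aux}. The function $G_j$ is continuous on $U\times\D$ and holomorphic in $\xi$. It satisfies
\[
|G_j|\le[F_j]<\rho_j^{\nu_j},\qquad G_j(\zeta\cdot\xi,z)=G_j(\xi,\zeta z).
\]
Therefore
\[
\psi(\xi)=\max_{1\le j\le\ell}\ \frac1{\nu_jm_j}\log\frac{\|G_j(\xi,\cdot)\|}{\rho_j^{\nu_j}}
\]
is a negative plurisubharmonic function on $U$. Moreover, $\psi(0)=-\infty$ and $\psi(\zeta\cdot\xi)\le\psi(\xi)$ for $|\zeta|\le1$.

For $\tau\in\bbc$, let $\delta_\tau$ be the linear map that multiplies the Gaussian variables of $g_k$ by $e^{m_k\tau}$, for each $k$. Define
\[
\Omega=\bigl\{(\tau,\xi):\ \delta_\tau\xi\in U,\ \ \psi(\delta_\tau\xi)<\Re\tau\bigr\}.
\]
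This set is open and pseudoconvex, its fibers are admissible, and $\Omega_0=U$. For real $t$, the map $\delta_{it}$ is unitary and takes $\Omega_{\tau+it}$ onto $\Omega_\tau$. So $-\log\gamma(\Omega_\tau)$ is convex on $\bbr$, by Lemma \ref{lem:convex}.

As $\tau\to-\infty$, the point $\delta_\tau\xi$ tends to $0$, uniformly for $\xi$ in bounded sets. By the Taylor expansions in Lemma \ref{lem:aux},
\[
e^{-\nu_jm_j\tau}G_j(\delta_\tau\xi,z)\to g_j(z)^{\nu_j},
\]
uniformly for bounded $\xi$ and $z\in\D$. Consequently
\[
\exp\bigl(\psi(\delta_\tau\xi)-\tau\bigr)\to\max_j\bigl(\|g_j\|/\rho_j\bigr)^{1/m_j}
\]
uniformly on bounded sets.

In particular, $\Omega_\tau$ contains a fixed neighborhood of the origin for all sufficiently negative $\tau$. The convex function $-\log\gamma(\Omega_\tau)$ is thus bounded near $-\infty$, and hence non-decreasing. By Fatou's lemma,
\[
\gamma(U)\le\limsup_{\tau\to-\infty}\gamma(\Omega_\tau)\le\bbp\bigl(\|g_j\|\le\rho_j\text{ for all }j\bigr).\qedhere
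\]
\end{proof}

\subsection{Changing a small part of the Gaussian vector}\label{sec:cond}

The following lemma combines Theorem \ref{thm:tal} with the Gaussian case of Wang's Harnack inequality \cite{Wang}.

\begin{lem}\label{lem:change}
Let $0<v\le\eta\le\frac12$, and let $Z\subset\bbc^d$ be an open set with $\gamma(Z)=e^{-q}>0$. Let $X$ have law $\gamma$, and let $W$ be independent of $X$. Suppose that $W$ can be coupled with a vector $X'$ of law $\gamma$ so that $\Ex|W-vX'|^2\le\eta^2\Delta$. Then
\[
-\log\bbp\bigl(\sqrt{1-v^2}\,X+W\in Z\bigr)\le(1+5\eta)q+4\eta\Delta .
\]
\end{lem}

\begin{proof}
Put
\[
I(w)=-\log\bbp\bigl(\sqrt{1-v^2}\,X+w\in Z\bigr)\ge0 .
\]
The law of $X+x$ has density $\exp(2\Re\langle\xi,x\rangle-|x|^2)$ with respect to $\gamma$. Take $x=(w'-w)/\sqrt{1-v^2}$ and apply H\"older's inequality with the exponents $1+\eta$ and $1+1/\eta$. This gives
\[
e^{-I(w')}\le e^{-I(w)/(1+\eta)}\,e^{|x|^2/\eta}.
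\]
Since $(1+\eta)/(1-v^2)\le2$, it follows that
\begin{equation}\label{eq:harnack}
I(w)\le(1+\eta)I(w')+\frac2\eta|w-w'|^2 .
\end{equation}

We have $\Ex e^{-I(vX')}=e^{-q}$. Let $W'$ have density $e^{q-I}$ with respect to the law of $vX'$. Its relative entropy is $H=q-\Ex I(W')$. As $H\ge0$ and $I\ge0$, both $H$ and $\Ex I(W')$ are at most $q$. By Theorem \ref{thm:tal} and the assumption on $W$, there is a coupling with
\[
\Ex|W-W'|^2\le2\eta^2(q+\Delta).
\]
Now \eqref{eq:harnack} yields $\Ex I(W)\le(1+\eta)q+4\eta(q+\Delta)$. To finish, note that $-\log\Ex e^{-I(W)}\le\Ex I(W)$ by Jensen's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Choose an integer $J\ge2$ and a number $\eta\in(0,\frac14]$ such that
\[
\frac{1-1/J-2\eta}{1+5\eta}\ge1-\eps .
\]
Let $t_0$ be an integer that is sufficiently large in terms of $J$ and $\eta$, and put
\[
t_{i+1}=t_i^7,\qquad K=\exp(t_J).
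\]
All these numbers depend only on $\eps$.

Let $g$ be a Gaussian polynomial. Put $Z=\{\xi:1+g_\xi\ne0\text{ in }\D\}$ and $q=-\log\gamma(Z)$. We must show that $q\ge(1-\eps)\beta(K)$.

\smallskip
\emph{Choice of the scales.} The numbers
\[
\omega_i=\beta(e^{t_i})-\beta(e^{t_{i+1}})
\]
are non-negative, and $\sum_{i\ge J}\omega_i=\beta(K)$. So there is $i_0\in\{0,\dots,J-1\}$ such that the indices $i\ge J$ with $i\equiv i_0\pmod J$ contribute at most $\beta(K)/J$ to this sum. We use \eqref{eq:scales} with $\kappa=7^J$ and $s_0=t_{i_0}$. Then $s_k=t_{i_0+kJ}$, and
\begin{equation}\label{eq:gain}
\sum_{k\ge1}\Bigl(\beta\bigl(\exp(s_{k-1}^7)\bigr)-\beta(L_k)\Bigr)
=\sum_{\substack{i>i_0\\ i\not\equiv i_0\ (\mathrm{mod}\ J)}}\omega_i\ \ge\ \Bigl(1-\frac1J\Bigr)\beta(K).
\end{equation}
Put $v_k=\eta2^{-k}$. Since $t_0$ is large, $\rho_k/v_k\le\exp(s_{k-1}^7)$ for all $k\ge1$. Also $L_k/v_k\ge eK$.

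\smallskip
\emph{Conditioning.} Fix $\ell\ge2$. Let $X,Y_1,\dots,Y_{\ell-1}$ be independent, where $X$ has law $\gamma$ and $Y_k$ has law $\gamma$ conditioned on $\|g_\xi\|<L_k/v_k$. Set
\[
W=\sum_{k<\ell}v_kY_k,\qquad v^2=\sum_{k<\ell}v_k^2\le\eta^2 .
\]
Couple each $Y_k$ with a vector $X_k$ of law $\gamma$ as in Lemma \ref{lem:coupling}, independently for different $k$. Then $\sum v_kX_k=vX'$, where $X'$ has law $\gamma$. The differences $Y_k-X_k$ are independent and centered, so
\[
\Ex|W-vX'|^2\le\tfrac12\eta^2\beta(K).
\]
Lemma \ref{lem:change} now gives
\begin{equation}\label{eq:below}
\bbp\bigl(\sqrt{1-v^2}\,X+W\in Z\bigr)\ge\exp\bigl(-(1+5\eta)q-2\eta\beta(K)\bigr).
\end{equation}

\smallskip
\emph{Comparison.} We bound the same probability from above. Let $g_1,\dots,g_\ell$ be independent, where $g_k$ is a copy of $v_kg$ for $k<\ell$ and $g_\ell$ is a copy of $\sqrt{1-v^2}\,g$. The left-hand side of \eqref{eq:below} is the probability that $1+\sum g_k\ne0$ in $\D$, conditioned on $\|g_k\|<L_k$ for all $k<\ell$. By Lemma \ref{lem:schwarz}, it does not exceed
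\[
\bbp(\|g\|\ge L_\ell)+\prod_{k<\ell}\frac{\bbp(\|g\|\le\rho_k/v_k)}{\bbp(\|g\|<L_k/v_k)} .
\]
The $k$-th factor of the product is at most $\exp\bigl(\beta(L_k)-\beta(\exp(s_{k-1}^7))\bigr)$. The first term tends to $0$ as $\ell\to\infty$, while the right-hand side of \eqref{eq:below} does not depend on $\ell$. Letting $\ell\to\infty$ and using \eqref{eq:gain}, we obtain
\[
(1+5\eta)q+2\eta\beta(K)\ge\Bigl(1-\frac1J\Bigr)\beta(K).
\]
Thus $q\ge(1-\eps)\beta(K)$, as required.\qed

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:lac}}

\subsection{Proof of Theorem \ref{thm:main}}

We already know that $p_H\le p_1$. For the other inequality we may assume that $g$ is a polynomial. Condition on $\phi_0$ and apply Proposition \ref{prop:lower} to $g/\phi_0$, which has the same conditional law as $g/|\phi_0|$. By Jensen's inequality,
\[
P_H\le\Ex\Bigl[\bbp\bigl(\|g\|<K|\phi_0|\bigm|\phi_0\bigr)^{1-\eps}\Bigr]\le P_K^{1-\eps}.
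\]
This proves the main inequality, and (ii) follows from it. By \eqref{eq:PK} and Jensen's inequality, $P_K\le P_1^{1/K^2}$. Hence (i) holds with $c=1/(2K^2)$, where $K=K(\frac12)$.\qed

\begin{rem*}
The only properties of the disk used in Proposition \ref{prop:lower} are compactness and invariance under $z\mapsto\zeta z$ for $|\zeta|\le1$. So the same proof gives Theorem \ref{thm:main}, with the same $K$, for series $\sum\phi_\alpha a_\alpha z^\alpha$ in any number of variables. The disk is replaced by any compact set $E$ with this invariance and with $\sum a_\alpha\max_E|z^\alpha|<\infty$. To pass from polynomials to series, it suffices to note that having no zeros on $E$ is an open condition and to use Fatou's lemma.
\end{rem*}

\subsection{Proof of Theorem \ref{thm:comp}}

By approximation, we may assume that $g$ has degree $d$ and that $b_1,\dots,b_d>0$. Apply Lemma \ref{lem:convex} to
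\[
\Omega=\Bigl\{(\tau,\xi)\in\bbc^d\times\bbc^d:\ 1+\sum_{n=1}^de^{\tau_n}\xi_nz^n\ne0\text{ for all }z\in\D\Bigr\}.
\]
We find that $Q(\tau)=-\log\gamma(\Omega_\tau)$ is convex on $\bbr^d$. The fiber $\Omega_\tau$ contains $\{\sum e^{\tau_n}|\xi_n|<1\}$, so $Q$ stays bounded when one of its variables tends to $-\infty$. Hence $Q$ is non-decreasing in each variable.

Conditioning on $s=\log|\phi_0|$, we get
\[
P_H=\int_{\bbr}2\exp\bigl(2s-e^{2s}-Q(\log b_1-s,\dots,\log b_d-s)\bigr)\,ds .
\]
The monotonicity is now clear. The integrand is jointly log-concave in $s$ and the $\log b_n$. By Pr\'ekopa's theorem \cite{Pre}, a marginal of a log-concave function is log-concave, so $p_H$ is convex in $(\log b_n)$. It remains to recall that $\log b_n=\log a_n-\log a_0+n\log r$.\qed

\subsection{Proof of Theorem \ref{thm:S}}

The upper bound is contained in Proposition \ref{prop:upper}. For the lower bound we use $\|g\|^2\ge\sum b_n^2|\phi_n|^2$, together with the fact that $b_n>1$ only when $n<N(r)$. This gives
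\[
p_K\ge\sum_{n\ge1}\log\Bigl(1+\frac{b_n^2}{K^2}\Bigr)\ge S(r)-2N(r)\log K,
\]
and we apply Theorem \ref{thm:main}. In particular, $p_H\sim S$ whenever $N(r)=o(S(r))$.

Suppose that $R=1$ and that $(a_n)$ is log-concave and unbounded. Then $\mu=\max_nb_n\to\infty$ as $r\to1$. Let $n_*$ be the last index with $b_n\ge1$. The sequence $\log b_n$ is concave and vanishes at $n=0$. Hence $S(r)\ge n_*\log\mu$, and
\[
\log b_n\le\Bigl(1-\frac n{n_*+1}\Bigr)\log\mu\qquad\text{for }n>n_* .
\]
So $N(r)\le n_*+1=o(S(r))$ once $\mu\ge2$.

Now suppose that $(a_n)$ is regularly varying and tends to infinity. Put $m=\lfloor1/(1-r)\rfloor$ and $A=\log a_m$. By Potter's bounds for regularly varying sequences, uniformly in $n\ge1$,
\[
\log b_n=A-(1+o(1))\frac nm+O\Bigl(1+\Bigl|\log\frac nm\Bigr|\Bigr).
\]
Therefore $N(r)=O(mA)$ and $S(r)=(1+o(1))mA^2$. Since $A\to\infty$, the proof is complete.\qed

\subsection{Proof of Theorem \ref{thm:lac}}

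The upper bounds $p_H\le T+\lambda^2\le2T$ come from Proposition \ref{prop:upper}. For the lower bounds we use Sidon's inequality for lacunary series \cite[Chapter VI, \S6]{Zyg}:
\[
\|g\|\ge c_\theta\sum b_n|\phi_n| .
\]
The function $\Ex e^{-x|\phi_n|}$ is convex and strictly decreasing in $x\ge0$, and it is at most $2/x^2$. So it is at most $(1+cx)^{-2}$ for a small absolute constant $c$.

For $x\ge0$ we have $\|g\|^2/K^2\ge2x\|g\|/K-x^2$. Combining these facts and rescaling $x$, we find a constant $B=B(K,\theta)\ge1$ such that
\[
p_K\ge2\sum\log(1+xb_n)-Bx^2\qquad\text{for all }x\ge0 .
\]
The choice $x=\lambda(r)$ gives $p_K\ge T-B\lambda^2$. The choice $x=\lambda(r)/B$ gives $p_K\ge T/B$, by the concavity of the logarithm. Both assertions now follow from Theorem \ref{thm:main}.

In the example \eqref{eq:example}, put $m=\log\frac1{1-r}/\log2$. For $x\ge3$,
\[
2\sum_k\log\bigl(1+xr^{2^k}\bigr)=2m\log x+O(m+\log^2x).
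\]
Hence $T(r)=m\log m+O(m)$ and $\lambda(r)^2=O(m)$, which gives \eqref{eq:example}.\qed

\end{document}
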